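\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\A}{\mathcal{A}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Offer}{\textsc{Offer}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Probe}{\textsc{Probe}}

\title{Optimal Welfare Guarantees for Approximate and Exact EFX\\
under Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents whose
subadditive valuations are given by value oracles. Chaudhury, Garg and Mehta
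showed how to compute a complete $(\frac12-\varepsilon)$-EFX allocation, or a
$(1-\varepsilon)$-EFX allocation with bounded charity, that approximates the
optimal $p$-mean welfare within roughly $8(n+1)$ or $4(n+1)$, respectively.
We reduce both ratios to exactly $n$ for every $p\in[-\infty,1]$. Both
allocations are EF1, and the complete one is exactly $\frac12$-EFX. The ratio
$n$ is optimal even for algorithms that ignore fairness.

We then treat exact EFX. For every fixed $\delta>0$, we compute in polynomial
time a partial EFX allocation with ratio $(1+\delta)(n+1)$. For $p\ne0$, a
deterministic algorithm needs exponentially many queries to combine exact EFX
with any ratio below $n+1$, although EFX allocations with ratio $n$ always
exist.
\end{abstract}

\section{Introduction}

A set $M$ of $m$ indivisible goods is to be divided among $n\ge2$ agents.
Agent $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$. The
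valuations are \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all
$S,T\subseteq M$. We want an allocation that is both fair and efficient.

Our fairness criteria limit envy. An allocation is EF1~\cite{Bud11} if any
envy disappears when a suitable good is taken out of the envied bundle. It is
EFX~\cite{CKM19} if the envy disappears whichever good is taken out. Complete
EFX allocations need not exist for subadditive valuations~\cite{AMM26}, but
two relaxations always do:
\begin{itemize}
\item complete $\frac12$-EFX allocations, in which the EFX inequalities hold
up to a factor of two~\cite{PR20};
\item EFX allocations with \emph{bounded charity}, which leave out an unenvied
set of fewer than $n$ goods~\cite{CKMS21}.
\end{itemize}

We measure efficiency by the $p$-mean $M_p$ of the agents' values. The cases
$p=1,0,-\infty$ are social, Nash and max-min welfare. Chaudhury, Garg and
Mehta~\cite{CGM21} gave a polynomial-time algorithm that combines either
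relaxation, up to an error $\varepsilon$, with an $\mathcal O(n)$
approximation of $M_p$. Their ratio is $8(n+1)/(1-2\varepsilon)$ for complete
allocations and $4(n+1)/(1-\varepsilon)$ with bounded charity. With value
queries, a ratio of $n^{1-\varepsilon}$ is out of reach even without
fairness~\cite{BBKS20}. These results leave the following question open.

\begin{quote}\centering
\emph{How much welfare must a polynomial-time algorithm give up in order to
be approximately EFX, and how much in order to be exactly EFX?}
\end{quote}

We show that the two relaxations cost nothing in the worst case. Both are
compatible with the ratio $n$, and no polynomial-time algorithm achieves a
smaller ratio. Exact EFX is also attainable in polynomial time if goods may
remain unallocated. For $p\ne0$ it moves the threshold from $n$ to $n+1$.

\subsection{Technical Overview}

Values are integers between $0$ and $V$ and are obtained by value queries.
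Polynomial time means polynomial in $n$, $m$ and $\log V$. We write $X^*$ for
an allocation that maximizes $M_p$ among all allocations, fair or not.

\begin{theorem}\label{thm:main}
Fix $p\in[-\infty,1]$. For subadditive valuations, we can compute
deterministically
\begin{itemize}
\item in polynomial time, a complete allocation $X$ that is $\frac12$-EFX and
EF1, and
\item for any $\varepsilon\in(0,1)$, in time also polynomial in
$1/\varepsilon$, an allocation $X$ with bounded charity that is
$(1-\varepsilon)$-EFX and EF1,
\end{itemize}
such that in both cases $M_p(X)\ge\frac1n M_p(X^*)$.
\end{theorem}

\begin{theorem}\label{thm:exact}
Fix $p\in[-\infty,1]$ and $\delta>0$. For subadditive valuations, we can
compute deterministically in polynomial time a partial allocation $X$ that is
exactly EFX and satisfies $M_p(X)\ge\frac{1}{(1+\delta)(n+1)}M_p(X^*)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
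Fix $n\ge2$, $p\in[-\infty,1]$ and $\delta\in(0,1)$. The following hold for
subadditive instances with $\log V=\mathcal O(m)$.
\begin{itemize}
\item[(a)] Achieving ratio $n-\delta$ with constant probability takes
$2^{\Omega(m^{1/3})}$ value queries, even if fairness is not required.
\item[(b)] If $p\ne0$, there is an additive instance in which no EF1
allocation, complete or partial, has ratio $n-\delta$.
\item[(c)] If $p\ne0$, a deterministic algorithm that finds a partial EFX
allocation with ratio $n+1-\delta$ needs $2^{\Omega(m)}$ value queries.
\item[(d)] For two agents, a deterministic algorithm that finds an EFX
allocation with bounded charity needs $2^{\Omega(m)}$ value queries.
\end{itemize}
\end{theorem}

Parts (a) and (b) give two separate reasons why the ratio in
Theorem~\ref{thm:main} is optimal. Part (c) matches Theorem~\ref{thm:exact}.
Part (d) explains why Theorem~\ref{thm:main} has an $\varepsilon$ and why
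Theorem~\ref{thm:exact} does not have bounded charity.

The algorithm of~\cite{CGM21} solves one matching problem on single goods and
then runs an EFX procedure that ignores the objective. We keep the matching
problem throughout, and match agents to whole bundles. There are $n$ assigned
bundles and one spare bundle. We add a good to the spare bundle, recompute an
optimal matching, and repeat. In the end the $n+1$ bundles cut each $X_i^*$
into $n+1$ pieces, one of which carries a $\frac1{n+1}$ fraction of its value.
Duality shows that the matching is as good as giving every agent her best
piece.

To save one piece, we let an agent $j$ hold a \emph{voucher} for a slightly
higher value in place of a bundle. Then $X_j^*$ is cut into only $n$ pieces.
If her best piece is worth at least the voucher and she still cannot redeem
it, then either the old dual solution already pays for that piece, or we have
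met a valuable bundle that lies entirely inside $X_j^*$. Giving that bundle to
$j$ takes nothing from any other $X_i^*$, so all other agents have only $n$
pieces as well. We cannot recognize this bundle, but there are few enough
possibilities to try them all.

For exact EFX, the obstacle is an exponentially long sequence of tiny
improvements. We avoid it with an auction in which an agent can bid either by
raising a price or by removing a good. Removed goods stay attached to their
bundle and are restored for the next auction. This can cost one extra piece
per bundle, but each extra piece is a single good. A preprocessing step lets
us merge these goods into a few pieces.

\subsection{Related Work}

In the value-query model, Barman, Bhaskar, Krishna and Sundaram~\cite{BBKS20}
obtained ratio $8n$ for all $p$-means, and Khot and Ponnuswami~\cite{KP07}
obtained $2n-1$ for max-min welfare. Neither result limits envy. For social
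welfare, Barman, Bhaskar and Shah~\cite{BBS20} obtained EF1 with ratio $2n$.
For social welfare and additive valuations, Bu et al.~\cite{BLL25} obtained
EF1 with the optimal ratio $n$, and partial EFX with ratio $2n+1$ in
pseudo-polynomial time.

Nash welfare is special, because fairness reduces it by only a constant
factor~\cite{CGH19,GHL23,FMP24,BS24}. In particular, a given allocation can be
made $\frac12$-EFX~\cite{GHL23} or EF1~\cite{BS24} in polynomial time at a
loss of a factor of about two. The stronger \emph{demand} queries allow a
constant ratio for Nash welfare~\cite{DLRV24} and, without fairness, ratio
$\mathcal O(\sqrt n)$ for max-min welfare~\cite{CFH26}. By
Theorem~\ref{thm:lower}(b), no stronger oracle improves the ratio of
Theorem~\ref{thm:main} when $p\neq0$.

We use several known ideas. Envy-cycle elimination is due to Lipton et
al.~\cite{LMMS04}. Minimal envied subsets, and the reallocation along paths in
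Lemma~\ref{lem:finish}, are due to Chaudhury, Kavitha, Mehlhorn and
Sgouritsa~\cite{CKMS21}. Growing a bundle one good at a time is the usual
moving knife, as in~\cite{BBKS20}. Counting the pieces of an optimal bundle
also underlies the analysis of Barman and Suzuki~\cite{BS24}. Removing goods
from contested bundles to reach EFX goes back to Caragiannis, Gravin and
Huang~\cite{CGH19}. The right of an agent to reclaim her old bundle in
Lemma~\ref{lem:auction} resembles house allocation with existing
tenants~\cite{AS99}. The sources of the lower-bound constructions are given in
Section~\ref{sec:lower}.

\section{Preliminaries}

An \emph{allocation} $X=\langle X_1,\dots,X_n\rangle$ consists of disjoint
subsets of $M$. Its \emph{pool} is $P=M\setminus\bigcup_iX_i$, and it is
\emph{complete} if $P=\emptyset$. We write $S+g$ and $S-g$ for adding and
removing a good. We assume $V\ge2$.

\paragraph{Generalized $p$-mean welfare:}
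Let $M_p(X)=\big(\frac1n\sum_iv_i(X_i)^p\big)^{1/p}$. For $p=0$ this is the
geometric mean, and for $p=-\infty$ it is the minimum. If $p\le0$ and some
agent has value $0$, then $M_p(X)=0$. An allocation has \emph{ratio} $\rho$ if
$M_p(X)\ge M_p(X^*)/\rho$. As in the matching step of~\cite{CGM21}, we compute
exactly with the numbers $x^p$ and $\ln x$. The remark at the end of
Section~\ref{sec:alg} discusses finite precision.

\paragraph{EFX allocations and relaxations:}
We use the following standard notions.

\begin{definition}
An allocation $X$ is \emph{$\alpha$-EFX} if
$v_i(X_i)\ge\alpha\,v_i(X_k-g)$ for all agents $i,k$ and all $g\in X_k$. It is
\emph{EFX} if this holds with $\alpha=1$. It is \emph{EF1} if for all $i,k$
with $X_k\ne\emptyset$, some $g\in X_k$ satisfies $v_i(X_i)\ge v_i(X_k-g)$. It
has \emph{bounded charity} if $|P|<n$ and $v_i(X_i)\ge v_i(P)$ for all $i$.
\end{definition}

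\paragraph{Scores:}
Our algorithms handle any objective that is a sum over the agents. A
\emph{score} for agent $i$ is a function $f_i:\{0,\dots,V\}\to[0,F]$ with
$f_i(0)=0$ and $f_i(x+1)\ge f_i(x)+1$. The \emph{weight} of a set $S$ for
agent $i$ is $w_i(S)=f_i(v_i(S))$. The weight of an allocation $X$ is
$\sum_iw_i(X_i)$.

\begin{definition}
An allocation $X$ is \emph{$\rho$-efficient} if, for every allocation $O$,
\[
\sum_i w_i(X_i)\ \ge\ \sum_i f_i\big(\lceil v_i(O_i)/\rho\rceil\big).
\]
\end{definition}

The welfare analysis uses subadditivity only through the following immediate
consequence.

\begin{observation}\label{obs:cover}
If at most $\rho$ sets cover $O_i$, then one of them, $C$, has
$v_i(C\cap O_i)\ge\lceil v_i(O_i)/\rho\rceil$.
\end{observation}

\section{Algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}. Fix scores $f_1,\dots,f_n$
and $\varepsilon\in(0,1)$. For the analysis, fix an allocation $O$ that
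maximizes $Y=\sum_iy_i$, where
\[
x_i=\lceil v_i(O_i)/n\rceil,\qquad y_i=f_i(x_i).
\]
We first find a fair partial allocation of weight at least $Y$. We then shrink
its pool, and finally choose the scores according to $p$.

\subsection{A Market for Bundles}

A \emph{lot} is either a bundle of goods, possibly empty, or a
\emph{voucher}. A voucher contains no goods, can be assigned to only one
specified agent, and has a specified weight for her. An \emph{assignment} of a
family $\A$ of lots gives a different lot to each agent. All families below
have an assignment. Let $W(\A)$ be the maximum weight of an assignment, let
$W_{-i}(\A)$ be the maximum when agent $i$ is absent, and put
\[
u_i(\A)=W(\A)-W_{-i}(\A).
\]
The dual of the assignment problem minimizes $\sum_ia_i+\sum_{A\in\A}\pi(A)$
subject to $\pi\ge0$ and $a_i+\pi(A)\ge w_i(A)$ for all permitted pairs
$(i,A)$. We call $\pi(A)$ the \emph{price} of $A$. The next lemma is
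classical~\cite{Sha62,SS71,Leo83}, and we include a proof for convenience.

\begin{lemma}\label{lem:dual}
Some optimal dual solution for $\A$ has $a=u(\A)$. If $\A\subseteq\A'$, then
$u(\A)\le u(\A')$.
\end{lemma}

\begin{proof}
Every optimal dual solution has $a_i\le u_i(\A)$, because deleting $a_i$
leaves a feasible dual solution for the problem without $i$.

Let $(a,\pi)$ and $(a',\pi')$ be optimal for $\A$ and $\A'\supseteq\A$. Set
$\pi=\infty$ outside $\A$. Then $(\max(a,a'),\min(\pi,\pi'))$ is feasible for
$\A'$, and the restriction of $(\min(a,a'),\max(\pi,\pi'))$ to $\A$ is
feasible for $\A$. Their objective values sum to $W(\A)+W(\A')$, so both are
optimal.

Now add to $\A$ a voucher of weight $u_i(\A)$ for agent $i$. An old optimal
assignment stays optimal, so the voucher has price zero in any optimal dual
solution. This yields an optimal dual solution for $\A$ with
$a_i\ge u_i(\A)$. Combining these $n$ solutions as above, with $\A'=\A$,
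proves the first claim. Combining the result with an optimal solution for a
larger family $\A'$ gives an optimal solution for $\A'$ with $a\ge u(\A)$.
This proves the second claim.
\end{proof}

A \emph{market} is a family of exactly $n$ lots with disjoint goods, together
with an optimal assignment $X$. In this section it contains at most one
voucher. We write $W$, $u_i$ and $\pi$ for its weight and the dual solution of
Lemma~\ref{lem:dual}. By complementary slackness,
\begin{equation}\label{eq:eq}
w_i(X_k)\le u_i+\pi(X_k)\quad\text{for all permitted pairs, with equality
if }i=k.
\end{equation}
The operation $\Offer(S)$ adds a lot $S$ and computes an optimal assignment of
the $n+1$ lots. If some optimal assignment avoids the voucher, it chooses such
an assignment. It removes the unassigned lot and returns its set of goods.

\begin{lemma}\label{lem:offer}
If an offer changes $(W,u)$ to $(W',u')$, then $0\le u_i'-u_i\le W'-W$ for all
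$i$. If it removes a bundle $D$, then $w_i(D)\le u_i'$ for all $i$.
\end{lemma}

\begin{proof}
Let $\A$, $\A^+$ and $\A'$ be the old, the enlarged and the new family. We
have $W(\A')=W(\A^+)$ and $W_{-i}(\A')\le W_{-i}(\A^+)$, so
$u(\A')\ge u(\A^+)$. Lemma~\ref{lem:dual} then gives $u'=u(\A^+)\ge u$. The
upper bound follows from $W_{-i}(\A^+)\ge W_{-i}(\A)$. Finally, the unassigned
bundle $D$ has price zero in the dual solution for $\A^+$, so
$w_i(D)\le u_i(\A^+)$.
\end{proof}

\paragraph{Keeping the bundles fair:}
We start with $n$ empty bundles and change the market only by offers. Thus
$u\ge0$. Let the \emph{threshold} $t_i$ be the largest $x$ with
$f_i(x)\le u_i$. Thresholds never decrease. By~\eqref{eq:eq}, an agent who
holds a bundle values it at least $t_i$. We call a set $S$
\begin{itemize}
\item \emph{quiet} if $v_i(S)\le t_i$ for all $i$, or equivalently
$w_i(S)\le u_i$ for all $i$;
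\item \emph{heavy} if $(1-\varepsilon)v_i(S)>t_i$ for some $i$;
\item \emph{safe} if no proper subset of $S$ is heavy, and either $S$ is empty
or $S-g$ is quiet for some $g\in S$. We fix one such $g$ and call it the
\emph{mark} of $S$.
\end{itemize}
Quiet sets are not heavy. Being quiet and being safe are both preserved when
we pass to a subset or raise the thresholds.

A \emph{configuration} consists of a market whose bundles are safe, a quiet
set $D$ called the \emph{bag}, and a set $R$ called the \emph{queue}. The
bundles, the bag and the queue are disjoint. A configuration is
\emph{settled} if it has no voucher, its queue is empty, and its bundles and
bag cover $M$. We use two procedures.
\begin{itemize}
\item $\Grow$ removes a good $g$ from $R$, forms $S=D+g$, and empties the bag.
If $S$ is heavy, it shrinks $S$ to an inclusion-minimal heavy subset and
returns the other goods to $R$. It outputs $S$.
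\item $\Sweep$ repeats $D\gets\Offer(\Grow)$ until $R$ is empty.
\end{itemize}
A minimal heavy subset is found by trying to delete each good once. The output
of $\Grow$ is safe with mark $g$. The new bag is quiet by
Lemma~\ref{lem:offer}. Hence $\Sweep$ maintains a configuration.

\begin{lemma}\label{lem:sweep}
Let $L=1+\lceil\varepsilon^{-1}\ln V\rceil$. In any sequence of offers, fewer
than $(n+1)(nL+1)$ bundles are heavy when they are offered. Consequently
$\Sweep$ takes polynomial time.
\end{lemma}

\begin{proof}
Split the heavy offers into consecutive blocks of $n+1$. By the end of a full
block, one of its bundles $S$ has left the market, and $S$ was quiet when it
left. So during the block some threshold rose from a value $t$ to at least
$v_i(S)>t/(1-\varepsilon)$. A nondecreasing integer in $[0,V]$ makes at most
$L$ such rises. Hence there are at most $nL$ full blocks. Each step of
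$\Sweep$ whose offer is not heavy shortens the queue.
\end{proof}

For a given configuration, let $c_i$ be the total price of the bundles whose
marks lie in $O_i$.

\begin{observation}\label{obs:charge}
If $C$ is the bag or a bundle of the market, then
$w_i(C\cap O_i)\le u_i+c_i$ for all $i$. Moreover, $\sum_ic_i$ is at most the
total price of the bundles.
\end{observation}

\begin{proof}
If $C$ is a bundle whose mark lies in $O_i$, then
$w_i(C)\le u_i+\pi(C)\le u_i+c_i$. In all other cases $C\cap O_i$ is quiet.
The second claim holds because the sets $O_i$ are disjoint.
\end{proof}

By the same reasoning for an arbitrary $O$, together with
Observation~\ref{obs:cover}, every settled configuration is already
$(n+1)$-efficient.

\subsection{From $n+1$ to $n$}

Algorithm~\ref{alg:probe} takes a settled configuration $\Sigma$, an agent $j$
and a number $\eta\ge0$. It tries to raise $u_j$ by more than $\eta$. It
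either \emph{succeeds} and returns a new settled configuration, or it
\emph{fails}. It may also record allocations, which we call
\emph{candidates}. A set produced in line~\ref{ln:claim} is called a
\emph{claim}.

\begin{algorithm}[ht]
\caption{$\Probe(\Sigma,j,\eta)$, executed on a copy of $\Sigma$.}
\label{alg:probe}
\begin{algorithmic}[1]
\State Let $\tau$ be the least value with $f_j(\tau)>u_j+\eta$. If there is
none, \textbf{fail}.
\State Move the goods of the bag to $R$.
\State $D\gets\Offer(\text{a voucher for $j$ of weight $f_j(\tau)$})$.
\While{the voucher is in the market and $R\ne\emptyset$}
  \State $S\gets\Grow$.
  \If{$v_j(S)\ge\tau$}
    \State Shrink $S$ to a minimal subset with $v_j(S)\ge\tau$; return the
    other goods to $R$.\label{ln:claim}
    \State Copy the current configuration to $\Sigma'$. With $S$ set aside,
    run $\Sweep$ on $\Sigma'$.
    \If{$\Sigma'$ still contains the voucher}
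      \State Record the assignment of $\Sigma'$, with $S$ replacing the
      voucher, as a candidate.
    \Else
      \State Put $S$ in the queue of $\Sigma'$, run $\Sweep$ on $\Sigma'$,
      and \textbf{return} $\Sigma'$.
    \EndIf
  \EndIf
  \State $D\gets\Offer(S)$.
\EndWhile
\State If the voucher is in the market, \textbf{fail}.
\State Run $\Sweep$ and \textbf{return} the resulting configuration.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:probe}
A probe takes polynomial time. Let $W$, $u_j$ and $c_j$ refer to $\Sigma$.
\begin{itemize}
\item[(i)] If the probe succeeds, its output arises from $\Sigma$ by a
sequence of offers, has weight greater than $W+\eta$, and gives $j$ a
threshold of at least $\tau$.
\item[(ii)] If the probe fails, then $y_j\le u_j+c_j+\eta$, or it has recorded
a candidate of weight at least $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
When the voucher is offered, using it gives weight
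$W_{-j}+f_j(\tau)>W+\eta$. So the voucher enters the market. While it is
there, the other agents hold the $n-1$ bundles, and therefore the threshold of
$j$ is exactly $\tau$. Lemma~\ref{lem:offer} now gives (i).

Suppose the voucher is in the market after an offer. Then the removed bundle
$D$ satisfies
\begin{equation}\label{eq:bag}
v_j(D)<\tau.
\end{equation}
Otherwise, giving $D$ to $j$ would yield an optimal assignment that avoids the
voucher. By~\eqref{eq:bag}, no claim leaves the market before the voucher
does. The loop therefore produces at most $n$ claims. Every other iteration
offers a heavy bundle or shortens the queue. Lemma~\ref{lem:sweep} now bounds
the running time.

For (ii), suppose that the probe fails and $y_j>u_j+c_j+\eta$. Then $\tau$
exists and $\tau\le x_j$. At the end of the loop, the $n-1$ bundles and the
bag partition $M$. By Observation~\ref{obs:cover}, one of these sets, $C$, has
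\[
v_j(C\cap O_j)\ge x_j\ge\tau.
\]
By~\eqref{eq:bag}, $C$ is not the bag. By Observation~\ref{obs:charge} applied
to $\Sigma$, it is not a bundle of $\Sigma$. So $C$ was offered in the loop.
Since $v_j(C)\ge\tau$, it is a claim. A claim has no proper subset of value at
least $\tau$ for $j$. Hence $C\subseteq O_j$.

As the probe failed, it recorded a candidate $X'$ with $X'_j=C$. Let $u'$,
$\pi'$ and $c'$ refer to the final state of the corresponding copy $\Sigma'$.
Its $n-1$ bundles and its bag cover $M\setminus C$, and this set contains
$O_i$ for every $i\ne j$. Observations~\ref{obs:cover} and~\ref{obs:charge}
give $y_i\le u_i'+c_i'$ for $i\ne j$. By~\eqref{eq:eq},
\[
\sum_{i\ne j}y_i\le\sum_{i\ne j}\big(u_i'+\pi'(X_i')\big)
=\sum_{i\ne j}w_i(X_i').
\]
Since also $y_j\le w_j(C)$, the candidate has weight at least $Y$.
\end{proof}

Algorithm~\ref{alg:main} runs probes with decreasing step sizes.

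\begin{algorithm}[ht]
\caption{Finding a fair $n$-efficient partial allocation.}\label{alg:main}
\begin{algorithmic}[1]
\State Run $\Sweep$ from $n$ empty bundles, $D=\emptyset$ and $R=M$. Call the
result $\Sigma$.
\For{$\eta=F,\ F/2,\ F/4,\ \dots,\ F/2^{\lceil\log_2(nF)\rceil}$, and finally
$\eta=0$}
  \For{at most $2n$ rounds}
    \State Run $\Probe(\Sigma,j,\eta)$ for every agent $j$.
    \State If some probe succeeds, replace $\Sigma$ by its output. Otherwise
    leave the inner loop.
  \EndFor
\EndFor
\State Output an allocation of largest weight among the candidates and the
assignment of $\Sigma$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:partial}
Algorithm~\ref{alg:main} runs in time polynomial in $n$, $m$, $1/\varepsilon$
and $\log F$. Its output $X$ is $n$-efficient. With respect to the thresholds
$t_i=v_i(X_i)$, all bundles of $X$ are safe and the pool is quiet.
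\end{lemma}

\begin{proof}
The running time follows from Lemma~\ref{lem:probe} and $V\le F$. In a settled
configuration and in a candidate, all bundles are safe and the pool is the
quiet bag. Every agent also has value at least her threshold. For the agent
whose voucher is replaced, this holds because her threshold is $\tau$. Raising
the thresholds to the agents' values gives the last statement.

Suppose that no candidate has weight at least $Y$. We show that $W\ge Y$ at
the end. If all probes of a round fail, then Lemma~\ref{lem:probe}(ii),
Observation~\ref{obs:charge} and~\eqref{eq:eq} give
\begin{equation}\label{eq:gap}
Y\le\sum_j(u_j+c_j)+n\eta\le W+n\eta.
\end{equation}
We claim that each phase with $\eta>0$ ends with $Y\le W+n\eta$. It begins
with $Y\le W+2n\eta$, by induction or, for the first phase, because $Y\le nF$.
If one of its rounds fails, \eqref{eq:gap} applies. Otherwise $W$ grows by
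more than $2n\eta$. This proves the claim.

The phase $\eta=0$ therefore begins with $Y\le W+1$. If one of its rounds
fails, \eqref{eq:gap} gives $Y\le W$. Otherwise $\Sigma$ is replaced $2n$
times, and two of the replacements come from probes of the same agent $j$. Let
$\tau$ and $\tau'$ be their targets, in this order. By
Lemma~\ref{lem:probe}(i), $\tau'>\tau$. So $u_j$ rises from below $f_j(\tau)$
to at least $f_j(\tau')\ge f_j(\tau)+1$. By Lemma~\ref{lem:offer}, $W$ rises
by at least $1$, and again $W\ge Y$.
\end{proof}

\subsection{Allocating the Pool}

The next lemma adapts the procedures of~\cite{LMMS04,CKMS21}. We prove it
because we need both EF1 and the absence of envy toward the pool to hold
exactly.

\begin{lemma}\label{lem:finish}
The output of Algorithm~\ref{alg:main} can be turned into a
$(1-\varepsilon)$-EFX and EF1 allocation with bounded charity, in polynomial
time and without lowering any agent's value. If $\varepsilon=\frac12$, the
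allocation can be made complete.
\end{lemma}

\begin{proof}
From now on $t_i$ is the current value $v_i(X_i)$. We keep all bundles safe,
which implies $(1-\varepsilon)$-EFX and EF1, and we keep the pool quiet.

We also use a simpler kind of offer. The offered set starts as the spare set.
While some agent strictly prefers the spare set to her bundle, she swaps the
two. This stops after at most $n^2$ swaps. No threshold decreases, and the
final spare set is quiet. These are the only properties of offers used by
$\Sweep$ and Lemma~\ref{lem:sweep}.

While $|P|\ge n$, do the following. Rotate bundles along cycles of the envy
graph until the graph is acyclic. The bundle of each source $s$ is then quiet.
Choose distinct goods $g_s\in P$ for the sources. If some $X_s+g_s$ is not
heavy, it is safe, and we give $g_s$ to $s$.

Otherwise, for each source $s$ choose a minimal heavy set
$Z_s\subseteq X_s+g_s$. It is safe. Let $a(s)$ be an agent with
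$(1-\varepsilon)v_{a(s)}(Z_s)>t_{a(s)}$. Fix a spanning forest of the envy
graph whose trees are directed away from the sources. Let $\sigma(s)$ be the
root of the tree that contains $a(s)$, and take a cycle of the map $\sigma$.
For each $s$ on this cycle, consider the tree path from $\sigma(s)$ to $a(s)$.
Agent $a(s)$ receives $Z_s$, and every other agent on the path receives the
bundle of her successor. The paths lie in different trees, and every source on
the cycle releases her bundle, so the result is an allocation. No value
decreases, and some threshold rises from $t$ to more than $t/(1-\varepsilon)$.
Now put all unallocated goods in the queue and run $\Sweep$, which makes the
pool quiet again.

The second case occurs at most $nL$ times, and the first case shrinks the
pool. So we reach $|P|<n$ in polynomial time.

Finally, let $\varepsilon=\frac12$. For a source $s$ and any $g\in P$, both
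$X_s$ and $\{g\}$ are quiet. By subadditivity $v_i(X_s+g)\le2t_i$ for all $i$,
so $X_s+g$ is not heavy. We can therefore repeat the first case until the pool
is empty.
\end{proof}

\subsection{Choosing the Scores}\label{sec:scores}

We show that an algorithm for $\rho$-efficient allocations gives ratio $\rho$
for every $p$. Put $x_i^*=\lceil v_i(X_i^*)/\rho\rceil$. We may assume
$M_p(X^*)>0$.

\paragraph{Case $p=-\infty$:}
Let $\Lambda=nV+1$. For an integer $\tau\ge1$, give every agent the score
$f(x)=x+\Lambda\cdot\mathbf 1[x\ge\tau]$. If $\tau\le\min_ix_i^*$, a
$\rho$-efficient allocation has weight at least $n\Lambda$. It then gives
every agent value at least $\tau$, since otherwise its weight would be at most
$(n-1)\Lambda+nV<n\Lambda$. Call $\tau$ accepted if the output gives everyone
at least $\tau$. The value $0$ is accepted, using $f(x)=x$, and $V+1$ is not.
Binary search finds an accepted $\tau$ such that $\tau+1$ is not accepted.
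Then $\tau\ge\min_ix_i^*\ge M_p(X^*)/\rho$.

\paragraph{Case $p\in(-\infty,1]$:}
Define $\varphi$ as follows, where $x\ge1$:
\[
\begin{array}{lll}
p<0:&\varphi(x)=-x^p,&\varphi(0)=-(n+1);\\
p=0:&\varphi(x)=\ln x,&\varphi(0)=-(n\ln V+1);\\
p>0:&\varphi(x)=x^p,&\varphi(0)=0.
\end{array}
\]
On $\{0,\dots,V\}$, consecutive values of $\varphi$ differ by at least
$\gamma=\min\{1,|p|\}V^{-1-|p|}$ if $p\ne0$, and by at least $\gamma=1/V$ if
$p=0$. Thus $f=(\varphi-\varphi(0))/\gamma$ is a score with
$\log F=\mathcal O(\log(nV))$. A $\rho$-efficient allocation satisfies
\[
\sum_i\varphi(v_i(X_i))\ge\sum_i\varphi(x_i^*).
\]
If $p\le0$, then all $x_i^*\ge1$. The right side is then at least $-n$ for
$p<0$ and at least $0$ for $p=0$. By the choice of $\varphi(0)$, no $v_i(X_i)$
is zero. In every case, the inequality therefore says that $M_p(X)$ is at
least the $p$-mean of $x^*$, which is at least $M_p(X^*)/\rho$.

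\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:partial} and~\ref{lem:finish} give $n$-efficient allocations
of both kinds. For the complete allocation we take $\varepsilon=\frac12$. Now
use the scores above with $\rho=n$.
\end{proof}

\noindent\textbf{Remark:}
With $\varepsilon<1/V$, the allocation with bounded charity is exactly EFX.
Together with Theorem~\ref{thm:lower}(b), this shows that the worst-case loss
in $M_p$ caused by EFX, apart from computation, is exactly $n$ for every
$p\ne0$. Since the scores may differ between agents, the same algorithm also
gives ratio $n$ for weighted $p$-means and weighted Nash welfare.

To work with finite precision, multiply the scores by a large integer $K$ and
round them. This loses $\mathcal O(n/K)$ in total score. For integer $p$,
including $p=0$, distinct values of $\sum_i\varphi(z_i)$ with
$z\in\{1,\dots,V\}^n$ differ by at least $2^{-\mathrm{poly}(n,\log V)}$, so
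polynomially many bits preserve the exact ratio. The case $p=-\infty$ needs no
rounding. For other $p$, the loss is a factor $1-2^{-b}$ at a cost polynomial
in $b$.

\section{Exact EFX}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. Each agent $i$ holds a lot $B_i$, and
the lots have disjoint goods. If $B_i$ is a bundle, she receives only a subset
$X_i\subseteq B_i$, called its \emph{content}. The content of a voucher is the
voucher itself, and several agents may hold vouchers.

A \emph{state} consists of these lots and contents, numbers $u_i\ge0$, and
prices $\pi_k\ge0$. Here $u_i$ need not equal $W-W_{-i}$. As before, a set $S$
is quiet if $w_i(S)\le u_i$ for all $i$. We require:
\begin{itemize}
\item[(E1)] $w_i(X_k)\le u_i+\pi_k$ for all permitted pairs, with equality if
$i=k$;
\item[(E2)] $X_k-g$ is quiet for every $k$ and every good $g\in X_k$.
\end{itemize}
A state without vouchers is exactly EFX, because
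$w_i(X_k-g)\le u_i\le w_i(X_i)$ and scores are strictly increasing.

\begin{lemma}\label{lem:auction}
Given a state and a bundle $S$ disjoint from its lots, we can compute in time
polynomial in $n$ and $m$ a state that uses $n$ of these $n+1$ lots and has
the following properties.
\begin{itemize}
\item[(i)] No $u_i$ decreases.
\item[(ii)] If the unused lot is a bundle, the whole bundle is quiet in the
new state.
\item[(iii)] Regard $S$ as its own old content. If a bundle was equal to its
content and all its proper subsets were quiet, then it is still equal to its
content.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout the proof, $X_i$, $u_i$ and $\pi_i$ refer to the old state. We run
an auction. Each lot $B$ has a current content $Z_B$ and a current price
$q_B\ge0$, and each agent has a number $a_i$. Define the \emph{floor} of agent
$i$ by
\[
b_i=\max\Big\{u_i,\ \max_B\max_{g\in Z_B}w_i(Z_B-g)\Big\}.
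\]
We maintain a partial matching of agents to lots with three invariants:
\begin{itemize}
\item[(I1)] $w_i(Z_B)\le a_i+q_B$ for all permitted pairs, with equality for
matched pairs;
\item[(I2)] $a_i\ge b_i$ for all $i$;
\item[(I3)] every unmatched lot has $Z_B=B$ and $q_B=0$.
\end{itemize}
Initially nothing is matched, $Z_B=B$ and $q_B=0$ for all $B$, and the $a_i$
are large enough. Some agents will \emph{retire} together with their old lots.
A retired lot $B_\ell$ has content $X_\ell$ and price $\pi_\ell$, and it stays
matched to $\ell$. For such a lot, the inequalities in (I1) follow from (E1)
and $a\ge u$.

Take an unmatched agent and perform a search of the Hungarian
method~\cite{Kuh55} among the agents and lots that have not retired. That is,
grow an alternating tree from her along pairs that are tight in (I1). When the
tree cannot grow, lower $a$ on its agents and raise $q$ on its lots at the
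same rate, until another pair becomes tight. Stop as soon as the tree reaches
an unmatched lot or contains an agent $\ell$ with $a_\ell=b_\ell$. The search
preserves the invariants and takes polynomial time.

If the tree reaches an unmatched lot, augment the matching. Otherwise, flip
the alternating path to $\ell$, so that $\ell$ is unmatched and the same lots
are matched as before. Then do one of the following.
\begin{itemize}
\item If $b_\ell=u_\ell$, give the lot $B_\ell$ the content $X_\ell$ and the
price $\pi_\ell$. Match it to $\ell$, and retire both.
\item If $b_\ell>u_\ell$, then $b_\ell=w_\ell(Z_B-g)$ for some $B$ and $g$. By
(E2), $B$ has not retired. Remove $g$ from $Z_B$, set $q_B=0$, and match $B$
to $\ell$.
\end{itemize}
In both cases the previous holder of the lot, if there is one, becomes
unmatched. The new pair is tight. The other inequalities in (I1) for this lot
follow from (E1) and $a\ge u$ in the first case, and from (I2) in the second.
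No floor increases, by (E2) in the first case and by monotonicity in the
second. So the invariants are preserved.

A matched lot never becomes unmatched. There are thus at most $n$
augmentations, $n$ retirements and $m$ removals before all agents are matched.
Take the final contents and prices, with $a$ as the new vector $u$. Invariants
(I1) and (I2) give (E1), (E2) and (i). Invariants (I1) and (I3) give (ii). A
good $g$ is removed from $Z_B$ only if $Z_B-g$ was not quiet in the old state,
which gives (iii).
\end{proof}

In the rest of this section, to offer a bundle means to apply
Lemma~\ref{lem:auction}. Algorithm~\ref{alg:exact} has an integer parameter
$r\ge1$. It starts from a state with zero prices in which each agent $i$ holds
either an empty bundle, with $u_i=0$, or a voucher, with $u_i$ equal to its
weight.

\begin{algorithm}[ht]
\caption{Finding an exact EFX allocation.}\label{alg:exact}
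\begin{algorithmic}[1]
\While{some set of at most $r$ goods outside the lots is not quiet}
  \State Offer an inclusion-minimal such set, and release the unused lot.
\EndWhile
\State Let $R$ be the set of goods outside the lots, and let $D=\emptyset$.
\For{each $g\in R$}
  \State Offer $D+g$, with mark $g$. Let $D$ be the set of goods of the unused
  lot.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exact}
Algorithm~\ref{alg:exact} runs in time polynomial in $n$ and $m^r$. Suppose
that $k$ of its final lots are bundles, and let
$\rho\ge k+1+\lceil k/r\rceil$. Then, for every allocation $O$,
\[
\sum_iw_i(X_i)\ge\sum_if_i\big(\lceil v_i(O_i)/\rho\rceil\big),
\]
where the left side includes the weights of the remaining vouchers.
\end{lemma}

\begin{proof}
A released bundle is quiet and stays quiet. So the first loop offers each set
at most once, which bounds the running time. After this loop, every set of at
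most $r$ goods from $R$ is quiet.

Call a final bundle \emph{late} if it was offered in the second loop, and
\emph{early} otherwise. All proper subsets of an early bundle are quiet. By
Lemma~\ref{lem:auction}(iii), an early bundle is equal to its content. A late
bundle without its mark is quiet, and so is the final set $D$.

The final bundles and $D$ partition $M$. Take the marks out of the late
bundles and split them into at most $\lceil k/r\rceil$ groups of size at most
$r$. The marks lie in $R$, so these groups are quiet. We have partitioned $M$
into at most $\rho$ sets, each of which is quiet or is an early bundle.

Let $c_i$ now be the total price of the nonempty early bundles contained in
$O_i$. For each set $C$ of the partition, either $C$ is such a bundle or
$C\cap O_i$ is quiet. In both cases $w_i(C\cap O_i)\le u_i+c_i$, by (E1). By
Observation~\ref{obs:cover},
\[
\sum_if_i\big(\lceil v_i(O_i)/\rho\rceil\big)\le\sum_i(u_i+c_i)
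\le\sum_i(u_i+\pi_i)=\sum_iw_i(X_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $r=\lceil2/\delta\rceil$. Suppose first that $n\ge r$. Run
Algorithm~\ref{alg:exact} without vouchers. Its output is EFX and
$\rho$-efficient for
\[
\rho=n+1+\lceil n/r\rceil\le n+1+2n/r\le(1+\delta)(n+1).
\]
The scores of Section~\ref{sec:scores} give the theorem in this case.

Now let $n<r$, and put $x_i^*=\lceil v_i(X_i^*)/(n+1)\rceil$. Enumerate all
vectors $\tau$ whose $n$ entries are $0$ or powers of $1+\delta$ in $[1,V]$.
Since $n<r$, there are polynomially many. For each $\tau$, let
$J=\{i:\tau_i>0\}$ and $\Lambda=nV+1$. An agent $i\in J$ has the score
$f_i(x)=x+2\Lambda\cdot\mathbf 1[x\ge\tau_i]$ and starts with a voucher of
weight $\Lambda$. Every other agent has the score $f_i(x)=x$ and starts with
an empty bundle. Run Algorithm~\ref{alg:exact}. Among all runs that end
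without vouchers, output an allocation with the largest $M_p$. It is EFX.

One of the vectors satisfies $x_i^*/(1+\delta)\le\tau_i\le x_i^*$ for all $i$.
Suppose that its run ends with a voucher. Then $k\le n-1$, so
Lemma~\ref{lem:exact} applies with $\rho=n+1$ and $O=X^*$. It shows that the
final weight is at least $2\Lambda|J|$. But a state with a voucher has weight
at most $2\Lambda(|J|-1)+\Lambda+nV<2\Lambda|J|$, a contradiction.

So this run ends without vouchers. Each $i\in J$ has
$w_i(X_i)\ge u_i\ge\Lambda>V$, and therefore $v_i(X_i)\ge\tau_i$. Hence
$v_i(X_i)\ge x_i^*/(1+\delta)$ for every agent, and the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We prove the four parts of Theorem~\ref{thm:lower}. Parts (a) and (b) use
standard constructions and are included to confirm the exact constant. Part
(a) uses a hidden partition, as in~\cite{DNS10,MSV08,BBKS20}. The case $p=1$
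of part (b) appears in~\cite{BLL25}. Parts (c) and (d) build on the connection
between EFX and local search found by Plaut and Roughgarden~\cite{PR20}. All
formulas for valuations below refer to nonempty sets.

\begin{proof}[Proof of (a)]
Put each good independently and uniformly into one of $T_1,\dots,T_n$. Let
$a=\lceil m^{2/3}\rceil$, and define
\[
\beta(S)=|S|+na,\qquad v_i(S)=\max\{\beta(S),\,n|S\cap T_i|\}.
\]
These valuations are monotone and subadditive. By Hoeffding's inequality, for
fixed $S$ and $i$, each of the events $v_i(S)\ne\beta(S)$ and $|T_i|<m/n-a$
has probability at most $e^{-2m^{1/3}}$.

Fix the random choices of an algorithm that makes $Q$ queries, and consider
its run when all queries are answered by $\beta$. With probability at least
$1-(Q+2n)e^{-2m^{1/3}}$, the true valuations agree with $\beta$ on these
queries and on the output bundles, and all $|T_i|\ge m/n-a$. In that case
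$M_p(X)\le M_1(X)\le m/n+na$, while $M_p(X^*)\ge m-na$. The quotient of these
bounds tends to $n$ as $m$ grows.
\end{proof}

\paragraph{Making one agent decisive:}
Let $p\ne0$, and suppose that agents $2,\dots,n$ have values at most $V'$.
Suppose also that some allocation gives agent $1$ the value $c\lambda$ and
every other agent at least $1$. Then every allocation $X$ with
$v_1(X_1)\le\lambda$ satisfies $M_p(X^*)\ge(c-o(1))M_p(X)$. Here the limit is
$\lambda/V'\to\infty$ if $p>0$, and $\lambda\to0$ if $-\infty\le p<0$. In
either limit the term of agent $1$ dominates the mean. We choose $\lambda$
accordingly, so that ratio $c-\delta$ forces $v_1(X_1)>\lambda$. A common
rescaling makes all values integers with $\mathcal O(\log V')$ bits.

\begin{proof}[Proof of (b)]
Take $n$ large goods and $n-1$ small goods, with additive valuations. Agent
$1$ values a large good at $\lambda$ and a small good at $0$. The others value
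a large good at $n$ and a small good at $1$. Agent $1$ can get $n\lambda$
while everyone else gets $1$. If she gets two large goods, then some agent
gets no large good and has value at most $n-1$, which violates EF1. Apply the
previous paragraph with $c=n$.
\end{proof}

\paragraph{Local search:}
Let $|C|=2k+1$ and $N=\binom{2k+1}{k}$. The vertices of the \emph{odd graph}
are the $k$-subsets of $C$, and two vertices are adjacent if they are
disjoint. A vertex is a \emph{local maximum} of a function $h$ if no neighbor
has a larger value. Plaut and Roughgarden~\cite{PR20} proved that finding one
takes exponentially many queries, using the adversary of Llewellyn, Tovey and
Trick~\cite{LTT89}. We give a version of this argument with bounded integer
values.

\begin{lemma}\label{lem:local}
A deterministic algorithm that finds a local maximum of a function $h$ on the
odd graph, with values in $\{1,\dots,N^2\}$, needs at least $N/(4k+2)-1$
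queries.
\end{lemma}

\begin{proof}
At the cost of one query, assume that the algorithm queries its output. The
adversary keeps a connected set $U$ of unlabeled vertices, initially the whole
graph. Let $z$ be the $t$-th queried vertex that lies in $U$ when it is
queried. Let $U'$ be a largest component of $U-z$, or $\emptyset$ if there is
none. The adversary labels each vertex of the connected set $U\setminus U'$
with $tN$ minus its distance from $z$ within that set. It then replaces $U$ by
$U'$. These labels lie in $((t-1)N,tN]$.

Every newly labeled vertex other than $z$ has a neighbor with a larger label.
If $U'\ne\emptyset$, then $z$ has a neighbor in $U'$, and this neighbor gets a
larger label when the labeling is completed by the same rule. So the algorithm
cannot stop before $U$ is empty.

Consider the first moment at which $|U|\le N/2$, and let $Q$ be the set of the
vertices $z$ so far. After deleting $Q$, every component has at most $N/2$
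vertices. Choose two independent uniform vertices and a uniform shortest path
between them. This path meets $Q$ with probability at least $1/2$. Two steps
in the odd graph can exchange any one element, so the path has at most $2k+1$
vertices. By symmetry, it contains any given vertex with probability at most
$(2k+1)/N$. Hence $|Q|\ge N/(4k+2)$.
\end{proof}

In both reductions below, $m=\Theta(k)$ and each value query needs at most one
query to $h$.

\begin{proof}[Proof of (c)]
Let $M$ be the disjoint union of $C$, a set $Z$ of $n-2$ goods, and $n-1$
further goods. For $T\subseteq C$, let $\psi(T)$ be $0$, $h(T)$ or $N^2$
according as $|T|<k$, $|T|=k$ or $|T|>k$. Define
\begin{align*}
v_1(S)&=\lambda\big(\lceil|S\cap C|/k\rceil+|S\cap Z|\big),\\
v_2(S)&=N^2+\psi(S\cap C),\\
v_i(S)&=1+|S\cap Z|\qquad(i\ge3).
\end{align*}
These valuations are monotone and subadditive. For $v_2$, this holds because
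its nonzero values lie in $[N^2,2N^2]$. Agent $1$ can get
$v_1(C\cup Z)=(n+1)\lambda$ while each other agent gets one of the further
goods. For a suitable $\lambda$, ratio $n+1-\delta$ therefore forces
$v_1(X_1)\ge2\lambda$, and in particular $|X_1|\ge2$.

Let $X$ be an EFX allocation with this property. Suppose that $X_1$ contains a
good of $Z$. Then some agent $i\ge3$ gets no good of $Z$ and has value at most
$1$. She values $X_1$ at least $2$ after the removal of another good, a
contradiction. So $X_1\cap Z=\emptyset$, and hence $|X_1\cap C|\ge k+1$.

EFX for agent $2$ gives $\psi(X_2\cap C)\ge\psi((X_1\cap C)-g)\ge1$ for every
$g\in X_1\cap C$. So $X_2\cap C$ has exactly $k$ elements and $X_1\cap C$ is
its complement in $C$. The same inequalities now say that $X_2\cap C$ is a
local maximum of $h$. Lemma~\ref{lem:local} completes the proof.
\end{proof}

\begin{proof}[Proof of (d)]
Take three copies of each element of $C$ as the goods. Let $\maj(S)$ be the
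set of elements that have at least two copies in $S$. Order the subsets of $C$
first by size, then by $h$ if the size is $k$, and then lexicographically.
Encode this order by an injective function $\psi$ with integer values in
$[0,\Psi]$, where $\Psi=2^{\mathcal O(k)}$. Both agents have the monotone
subadditive valuation $v(S)=\Psi+\psi(\maj(S))$.

Let $X$ be an EFX allocation with at most one unallocated good, and put
$T_i=\maj(X_i)$. The sets $T_1$ and $T_2$ are disjoint and not both empty, so
we may assume $\psi(T_1)>\psi(T_2)$. Then $|X_1|\ge2$, and EFX gives
$\psi(T_2)\ge\psi(\maj(X_1-g))$ for all $g\in X_1$. Removing any good from
$X_1$ must therefore change $\maj(X_1)$. So $X_1$ has either zero or two
copies of each element.

Since at most one good is unallocated, it follows that $T_2=C\setminus T_1$.
We also have $\psi(T_1)>\psi(T_2)\ge\psi(T_1-e)$ for every $e\in T_1$. Hence
$|T_2|=k$, and $T_2$ is a local maximum of $h$. Lemma~\ref{lem:local} applies
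again.
\end{proof}

\noindent\textbf{Remark:}
Three questions are not settled here. We do not show that the fairness factor
$\frac12$ in Theorem~\ref{thm:main} is optimal. For $p=0$, we only place the
threshold for exact EFX between $n$ and $n+1$. Finally, the exponent of the
running time in Theorem~\ref{thm:exact} depends on $\delta$, and we do not
know whether this is necessary.

\end{document}
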